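\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title[Sharp thresholds for asymmetrically interacting walks]{Sharp ergodicity thresholds for random walks with asymmetric interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N$ interacting random walks of Andreis, Asselah and Dai Pra, which drift to infinity and are pulled back by the particles below them. We find the exact threshold for exponential ergodicity and prove the two conjectures of these authors. We also determine the threshold of the nonlinear process, which for every positive drift lies strictly below the limit of the $N$-particle thresholds. In the ergodic regime, and outside a countable set of parameters, the spectral gap is uniform in $N$ if the nonlinear process has a unique stationary distribution, and exponentially small otherwise.
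\end{abstract}

\maketitle

\section{Introduction}

We study the \emph{small jump model} of Andreis, Asselah and Dai Pra \cite{AAD}. It is the Markov chain $X^N=(X^N_1,\dots,X^N_N)$ on $\N^N$, where $\N=\{0,1,\dots\}$, in which $X^N_i$ moves to
\begin{equation}\label{model}
\begin{array}{ll}
X^N_i+1&\text{with rate }1+\delta,\\
X^N_i-1&\text{with rate }\1(X^N_i>0)\big(1+\frac\lambda N\sum_{k=1}^N\1(X^N_k<X^N_i)\big).
\end{array}
\end{equation}
The drift $\delta\ge0$ sends the particles to infinity, and the interaction, of strength $\lambda>0$, holds them back. Particles sharing a site ignore each other, so the outcome of this competition depends on the piles that they form.

The main theorem of \cite{AAD} gives exponential ergodicity for $\lambda>12\delta+8\delta^2$. That paper also proves transience below a bound that tends to $2\delta$ as $N\to\infty$, and solves the case $N=2$. For $N\ge3$, its Conjecture~1.1 predicts ergodicity exactly when
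\[
q_N:=(1+\delta)\prod_{k=1}^{N-1}\Big(1+\lambda\frac kN\Big)^{-1/N}
\]
is less than $1$. (We use the numbering of the arXiv version.) Our first result proves this, with exponential convergence in the whole range. We write $x_{(1)}\le\dots\le x_{(N)}$ for the ordered coordinates of $x\in\N^N$.

\begin{theorem}\label{thm1}
Let $N\ge2$, $\delta\ge0$ and $\lambda>0$. The process $X^N$ is transient if $q_N>1$ and null recurrent if $q_N=1$. If $q_N<1$, it is reversible for the probability measure
\[
\pi^N(x)=\frac1{Z_N}\prod_{i=1}^N\Big(\frac{1+\delta}{1+\lambda(i-1)/N}\Big)^{x_{(i)}},
\]
its spectral gap satisfies $\gamma_N\ge\frac14\big(\frac{1-q_N}{1+\lambda}\big)^{2N}$, and for all $x\in\N^N$ and $t\ge0$
\[
\|\mathbb P_x(X^N(t)\in\cdot)-\pi^N\|_{TV}\le\pi^N(x)^{-1/2}e^{-\gamma_Nt}.
\]
\end{theorem}

From now on $\delta>0$. The critical value $\lambda^*_N(\delta)$ is the root of $q_N=1$. It decreases strictly in $N$, from $\lambda_2^*=4\delta+2\delta^2$ to the root $\lambda_c$ of
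\begin{equation}\label{lc}
\Big(1+\frac1\lambda\Big)\ln(1+\lambda)-1=\ln(1+\delta).
\end{equation}

The mean-field limit of \eqref{model} is the nonlinear process $X$ which jumps to $X(t)+1$ with rate $1+\delta$ and, if $X(t)>0$, to $X(t)-1$ with rate $1+\lambda\mu_t[0,X(t))$. Here $\mu_t$ is the law of $X(t)$. By \cite[Theorem~3]{AAD}, it has a stationary distribution if $\lambda>4\delta$ and none if $\lambda\le2\delta$. Conjecture~1.2 there asserts existence for $\lambda>\lambda_c$. The paper also leaves open whether $\lambda^*_N$ converges to the critical value $\lambda^*_\infty$ of $X$, and whether the stationary distribution is ever unique.

To answer these questions, let $s>0$ and define
\begin{equation}\label{shoot}
u_0=1,\quad u_1=1+s,\quad u_{y+1}=u_y+(1+\delta)\Big(1-\frac{u_{y-1}}{u_y}\Big),\qquad
\Lambda(s)=\lim_{y\to\infty}u_y-1.
\end{equation}
The function $\Lambda$ is real analytic, and the stationary distributions of $X$ correspond bijectively to the solutions of $\Lambda(s)=\lambda$. Put
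\[
\lambda_-=\liminf_{s\downarrow0}\Lambda(s),\qquad
\lambda_+=\limsup_{s\downarrow0}\Lambda(s),\qquad
\bar\lambda=\min\{2\delta+\delta^2,\,3\delta+2\}\le4\delta.
\]

\begin{theorem}\label{thm2}
For every $\delta>0$ we have $2\delta<\lambda_-<\lambda_c<\lambda_+\le\bar\lambda$. The nonlinear process has
\begin{itemize}
\item[(i)] no stationary distribution if $\lambda\le\lambda_-$;
\item[(ii)] infinitely many if $\lambda_-<\lambda\le\lambda_+$;
\item[(iii)] at least one and finitely many if $\lambda>\lambda_+$, and exactly one if $\lambda>\bar\lambda$.
\end{itemize}
\end{theorem}

So Conjecture~1.2 is true, but its condition is never necessary: $\lambda^*_\infty=\lambda_-<\lim_N\lambda_N^*$. For $\lambda_-<\lambda\le\lambda_c$ every finite system is transient, although the limit process has infinitely many stationary distributions. We have no closed formula for $\lambda_\pm$.

Our last result describes how the rate in Theorem~\ref{thm1} depends on $N$. Call $\lambda$ \emph{regular} if $\Lambda'(s)\ne0$ whenever $\Lambda(s)=\lambda$. By analyticity, all but countably many values are regular.

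\begin{theorem}\label{thm3}
Let $\delta>0$ and let $\lambda>\lambda_c$ be regular.
\begin{itemize}
\item[(i)] If $X$ has a unique stationary distribution, then $\liminf_N\gamma_N>0$.
\item[(ii)] Otherwise there are $c,C>0$ such that $e^{-CN}\le\gamma_N\le e^{-cN}$ for large $N$.
\end{itemize}
The conclusion of (i) holds for every $\lambda>\bar\lambda$, and that of (ii) for every $\lambda\in(\lambda_c,\lambda_+)$.
\end{theorem}

In particular, the rate of convergence can be taken independent of $N$ in the whole range $\lambda>12\delta+8\delta^2$ of \cite{AAD}. We do not determine the order of $\gamma_N$ at the non-regular values in $[\lambda_+,\bar\lambda]$.

For rank-based diffusions, reversible measures are given by Pal and Pitman \cite{PP}, and uniform Poincar\'e inequalities by Jourdain and Malrieu \cite{JM}. Our starting point is that reversibility survives on the lattice in spite of the piles. We then use electric networks, as Janson, Shcherbakov and Volkov \cite{JSV} do for another system of walks. The Jackson networks proposed in \cite{AAD}, which are effective under exclusion \cite{MMPW}, are not needed.

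The interval $[\lambda_-,\lambda_+]$ consists of the parameters for which a front can stand still on $\mathbb Z$. This is an instance of the pinning, or propagation failure, known for lattice differential equations \cite{CMV}. To show that the interval never degenerates we adapt the idea of Ushiki's theorem \cite{U}, by which entire diffeomorphisms of the plane have no saddle connections. That theorem does not apply directly, because our map has a pole and a line of fixed points. For mean-field diffusions, links between uniform functional inequalities and the critical points of the free energy are established in \cite{BBD,DGPS,M}.

Section~\ref{s2} introduces the reversible measure. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{The model and its reversible measure}\label{s2}

Throughout, $a=1+\delta$ and $b=1+\lambda$. A \emph{profile} is a nondecreasing sequence $(u_y)_{y\ge0}$ with $u_0=1$ and limit $b$. For any sequence $u$ we write
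\[
m_y=u_{y+1}-u_y,\qquad F_y(u)=u_ym_y-am_{y-1}\quad(y\ge1).
\]
A probability measure $\mu$ on $\N$ is encoded by the profile $u_y=1+\lambda\mu[0,y)$, for which $m_y=\lambda\mu(y)$. It is stationary for $X$ if and only if it satisfies detailed balance for the birth and death chain with rates frozen at $\mu$. This means that $F_y(u)=0$ for all $y\ge1$, which is the recursion in \eqref{shoot}. The correspondence between stationary distributions and roots of $\Lambda(s)=\lambda$ follows.

For $x\in\N^N$, let $\eta_y(x)$ be the number of particles at $y$, and $n_y(x)$ the number in $[y,\infty)$. The empirical measure has profile $u_y(x)=b-\lambda n_y(x)/N$. A particle at $y\ge1$ jumps left with rate $u_y(x)$, so the generator $\cL$ of $X^N$ satisfies
\begin{equation}\label{drift}
\cL u_y(x)=\tfrac\lambda N\big(\eta_yu_y-a\eta_{y-1}\big)=F_y(u(x)).
\end{equation}
Define $R(0)=1$ and
\[
R(n)=\prod_{j=1}^n\frac a{1+\lambda(N-j)/N},\qquad
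W(x)=\prod_{y\ge1}R(n_y(x)).
\]
Exchanging the two products shows that $W(x)$ is the product in Theorem~\ref{thm1}.

\begin{lemma}\label{rev}
The measure $W$ is reversible for $X^N$. Moreover $R(N)=q_N^N$ and $R(n)<q_N^n$ for $0<n<N$. In particular $W(x)\le q_N^{|x|}$, where $|x|=\sum_ix_i$.
\end{lemma}

\begin{proof}
Let $x_i=y\ge1$ and $n=n_y(x)$. Passing from $x$ to $x-e_i$ lowers $n_y$ by one and leaves the other $n_z$ unchanged. Hence $W(x)/W(x-e_i)=R(n)/R(n-1)=a/u_y(x)$, which is detailed balance. The factors of $R(N)$ increase strictly with $j$ and have geometric mean $q_N$, which gives the bounds.
\end{proof}

We drop the index $N$ from $\pi^N$ and $q_N$. When $q<1$, the Dirichlet form is
\[
\cE(f)=-\pi(f\cL f)=\sum_x\pi(x)\sum_{i:\,x_i>0}u_{x_i}(x)\big(f(x)-f(x-e_i)\big)^2,
\]
and $\gamma_N=\inf_f\cE(f)/\mathrm{Var}_\pi(f)$.

\section{Recurrence and transience of the particle system:\\ proof of Theorem~\ref{thm1}}\label{s3}

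\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{The case $q<1$.} By Lemma~\ref{rev}, $Z_N\le(1-q)^{-N}$. We arrange $\N^N$ in a tree rooted at $0$. The parent $\hat x$ of $x\ne0$ is obtained by lowering by one the first coordinate of maximal height. Let $\mathcal D_x$ consist of $x$ and its descendants, let $k=\max_ix_i$, and let $x'=x\wedge(k-1)$ coordinatewise.

Every $z\in\mathcal D_x$ satisfies $z\wedge(k-1)=x'$, and so $W(z)=W(x')W(z-x')$. Also $W(x)=W(x')R(n_k(x))\ge b^{-N}W(x')$. Therefore
\[
\pi(\mathcal D_x)\le Z_Nb^N\pi(x)\le K\pi(x),\qquad K=\Big(\frac b{1-q}\Big)^N.
\]
Let $f\in L^2(\pi)$ with $f(0)=0$. Summing $f(x)^2-f(\hat x)^2\le2|f(x)||f(x)-f(\hat x)|$ along the branches of the tree, we get
\[
\pi(f^2)\le2\sum_{x\ne0}\pi(\mathcal D_x)|f(x)||f(x)-f(\hat x)|\le2K\,\pi(f^2)^{1/2}\cE(f)^{1/2}.
\]
Hence $\gamma_N\ge1/(4K^2)$. The total variation bound follows by applying the $L^2$ decay to the density $\1_x/\pi(x)$.

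\smallskip
\emph{The case $q=1$.} Give the edge $\{x,x+e_i\}$ the conductance $aW(x)$. We use the Nash-Williams criterion \cite[Chapter~2]{LP}: a network is recurrent if there are disjoint finite cutsets between a vertex and infinity whose total conductances $C_k$ satisfy $\sum_kC_k^{-1}=\infty$.

By Lemma~\ref{rev}, $R(N)=1$ and $\rho=\max_{0<n<N}R(n)<1$, so that $W(x)\le\rho^{\max x-\min x}$. The edges from $\{\max x=k\}$ to $\{\max x=k+1\}$ thus have total conductance at most $Na\sum_{d\ge0}(d+1)^N\rho^d$, uniformly in $k$. The chain is therefore recurrent. It is null recurrent because $W(k,\dots,k)=1$ for all $k$, so that $W$ has infinite mass.

\smallskip
\emph{The case $q>1$.} Join $(k,\dots,k)$ to $(k+1,\dots,k+1)$ by raising the coordinates one after the other. The conductances of these edges are $aq^{Nk}R(n)$, $0\le n<N$. This gives an infinite path of finite total resistance, so the chain is transient by Rayleigh's monotonicity principle.
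\end{proof}

We now check the properties of $\lambda_N^*$ stated in the introduction. Let $f(t)=\ln(1+\lambda t)$ and $S_N=\sum_{k=0}^{N-1}f(k/N)$, so that $\ln q_N=\ln a-S_N/N$. By concavity,
\[
(N+1)f\big(\tfrac k{N+1}\big)\ge kf\big(\tfrac{k-1}N\big)+(N+1-k)f\big(\tfrac kN\big),\qquad1\le k\le N.
\]
Summing gives $(N+1)S_{N+1}\ge(N+2)S_N+f(1)>(N+1)^2S_N/N$. Thus $S_N/N$ increases strictly to $\int_0^1f$, which is the left side of \eqref{lc}. All these quantities increase strictly with $\lambda$, so $\lambda_N^*$ decreases strictly to $\lambda_c$.

\section{Stationary distributions of the nonlinear process:\\ proof of Theorem~\ref{thm2}}\label{s4}

The equations $F_y(u)=0$ say that $(u_y,m_y)$ is obtained by iterating the map $T$ below, whose inverse $P$ is polynomial:
\[
T(u,m)=\Big(u+m,\frac{am}{u+m}\Big),\qquad P(u,m)=\Big(u-\frac{um}a,\frac{um}a\Big).
\]
By an \emph{orbit} we mean a sequence $(u_y)_{y\ge0}$ obtained in this way from a point of $(0,\infty)^2$. We write $u(s)$ for the orbit of $(1,s)$. An orbit is increasing, and $m_y\ge m_{y-1}$ as long as $u_y\le a$. So it eventually exceeds $a$, after which $m_y$ decays geometrically. Hence it has a limit $u_\infty\in(a,\infty)$.

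\subsection{Orbits and fronts}
We need a normal form near the line of fixed points $m=0$.

\begin{lemma}\label{chart}
Let $H(u,m)=(u+m\alpha(u,m),m\beta(u,m))$, with $\alpha,\beta$ holomorphic near $(c,0)\in\C^2$ and $0<|\beta(c,0)|<1$. Near $(c,0)$ there are holomorphic coordinates $\ell=u+O(m)$ and $z=m(1+O(m))$ in which $H$ reads $(\ell,z)\mapsto(\ell,\beta(\ell,0)z)$. They are real if $H$ and $c$ are real.
\end{lemma}

\begin{proof}
Near $(c,0)$ the iterates $(u_n,m_n)$ satisfy $|m_n|\le\rho^n|m_0|$ and $|u_{n+1}-u_n|\le C\rho^n|m_0|$ for some $\rho<1$. Hence $\ell=\lim_nu_n$ and $z=m_0\prod_{n\ge0}\beta(u_n,m_n)/\beta(\ell,0)$ converge uniformly. They have the stated properties, and their Jacobian at $(c,0)$ equals $1$.
\end{proof}

We always restrict such a chart to a small polydisc $|\ell-c|<r$, $|z|<r$.

Apply the lemma to $T$ at $(c,0)$ with $c>a$. Near the starting point of an orbit with limit $c$, we have $u_\infty=\ell\circ T^n$ for some $n$. So $u_\infty$ is a real analytic function of $(u_0,m_0)$ with nonzero gradient. Moreover $u_y\to u_\infty$ locally uniformly, together with derivatives. In particular $\Lambda$ is analytic, and clearly $\Lambda(s)>s$.

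Next apply the lemma to $P$ at $(1,0)$, where $P$ reads $(\ell,z)\mapsto(\ell,\ell z/a)$. Let $\Psi(z)$ be the point with coordinates $(1,z)$. It lies in $(0,\infty)^2$ for small $z>0$, and we extend $\Psi$ to all $z>0$ by $\Psi(az)=T\Psi(z)$. Write $\Psi(a^t)=(U(t),d(t))$. Then $U$ is real analytic on $\mathbb R$, $U>1$, $U(-\infty)=1$, and
\begin{equation}\label{front}
d(t)=U(t+1)-U(t)>0,\qquad U(t)d(t)=a\,d(t-1).
\end{equation}
We call the sequences $(U(t+y))_{y\in\mathbb Z}$ \emph{fronts}. A point whose $P$-iterates converge to $(1,0)$ eventually enters the chart with $\ell=1$. Hence every increasing solution of $F_y=0$ on $\mathbb Z$ with limit $1$ at $-\infty$ is a front. The function
\[
\Lambda_0(t)=\lim_{n\to\infty}U(t+n)-1
\]
is analytic and $1$-periodic, and the convergence is uniform on $[0,1]$.

In the chart at $(1,0)$, the point $(1,s)$ has coordinates $\ell=1+O(s)$ and $z=s(1+O(s))$. Take $s=a^{t-n}$, with $t$ in a fixed unit interval far to the left. Then $T^n(1,s)$ has coordinates $(\ell,(a/\ell)^nz)$, which tend to $(1,a^t)$ uniformly in $t$. Therefore $\Lambda(a^{t-n})\to\Lambda_0(t)$ uniformly, and
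\[
\lambda_-=\min\Lambda_0,\qquad\lambda_+=\max\Lambda_0.
\]

\subsection{The pinning interval}

\begin{lemma}\label{noncon}
For every $\delta>0$, the function $\Lambda_0$ is not constant.
\end{lemma}

\begin{proof}
Suppose that $1+\Lambda_0\equiv c$, and let $\theta=a/c<1$.

\emph{Step 1.} For small $\xi\in\C$, let $\Phi(\xi)$ be the point with coordinates $(c,\xi)$ in the chart of $T$ at $(c,0)$. Then $\Phi(\xi)=P\Phi(\theta\xi)$. Since $P$ is polynomial, this identity extends $\Phi$ to a nonconstant entire map $\C\to\C^2$.

Let $\Omega\subset\C^2$ be the set of points whose $P$-iterates converge to $(1,0)$. The map $P$ sends the line $u=0$ to the fixed point $(0,0)$ and is injective off that line. So it is injective on $\Omega$. For $p\in\Omega$ set $\zeta(p)=a^nz(P^np)$, where $z$ is the coordinate at $(1,0)$ and $n$ is any large integer. Then $\zeta(Pp)=\zeta(p)/a$, and
\begin{equation}\label{inj}
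P^np=\Psi(a^{-n}\zeta(p))\qquad\text{whenever }|a^{-n}\zeta(p)|<r.
\end{equation}
Indeed, both sides lie in $\Omega$ and have the same image under a high iterate of $P$.

\emph{Step 2.} Near any point of $\Phi^{-1}(\Omega)$, this set is the zero set of the holomorphic function $\ell\circ P^n\circ\Phi-1$, for a suitable $n$. So each of its points is either isolated or interior. Let $B$ be its interior. Then $\zeta\circ\Phi$ is holomorphic on $B$, and $\theta B=B$.

The set $B$ is not empty. Indeed, for large $n$ the arc $\{\Psi(a^{t+n}):0\le t\le1\}\subset\Omega$ lies in the chart at $(c,0)$, where by assumption it has $\ell\equiv c$. It is thus the image under $\Phi$ of a nondegenerate interval.

Also, $\zeta\circ\Phi$ has no zero in $B$. If $\xi$ were one, all $\theta^n\xi$ would be zeros, and \eqref{inj} would give $\Phi(\theta^n\xi)=(1,0)$. This contradicts $\Phi(0)=(c,0)$.

\emph{Step 3.} Define $f=1/(\zeta\circ\Phi)$ on $B$ and $f=0$ elsewhere. We claim that $f$ is continuous. If not, there are $\xi_k\in B$ with $\xi_k\to\xi\notin B$ and $\zeta(\Phi(\xi_k))\to z_0\in\C$. Choose $n$ with $|a^{-n}z_0|<r$. By \eqref{inj}, $P^n\Phi(\xi)=\Psi(a^{-n}z_0)$. So $\xi$ is a non-isolated point of $\Phi^{-1}(\Omega)$, that is $\xi\in B$, a contradiction.

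Rad\'o's theorem \cite[Chapter~12]{R} states that a continuous function which is holomorphic outside its zero set is holomorphic. So $f$ is entire. Since $f(\xi/\theta)=af(\xi)$, it is a nonzero monomial of degree at least one. For large $|\xi|$ we then have $\xi\in B$ and, by \eqref{inj}, $\Phi(\xi)=\Psi(1/f(\xi))$. Thus $\Phi$ is bounded, contradicting Liouville's theorem.
\end{proof}

The next lemma replaces the equal area rule of continuous models.

\begin{lemma}\label{area}
We have $2\delta<\lambda_-<\lambda_c<\lambda_+$.
\end{lemma}

\begin{proof}
Summing \eqref{front} along a front with limit $1+\lambda_-$ gives $a\lambda_-<\int_1^{1+\lambda_-}u\,du$, that is $\lambda_->2\delta$.

Let $G(\lambda)=\int_1^{1+\lambda}\ln(u/a)\,du$. By \eqref{lc}, $G(\lambda)$ has the sign of $\lambda-\lambda_c$. Put
\[
V(t)=\inf_{[t,\infty)}U=\min_{[t,t+1]}U,\qquad D(t)=V(t+1)-V(t).
\]
The function $V\le U$ is nondecreasing and locally Lipschitz, with limits $1$ and $1+\lambda_-$. It is locally constant on $\{V<U\}$. On $\{V=U\}$ we have $V'=U'\ne0$ almost everywhere, because $U$ is analytic. Hence $E=\{V=U\}$ coincides with $\{V'>0\}$ up to a null set.

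By \eqref{front}, $d(t)$ lies between two exponentially decaying functions of $|t|$. The same holds for $D(t)$, which lies between the minimum and the maximum of $d$ on $[t,t+1]$. Therefore the integrals below converge absolutely.

For $t\in E$ we have $D(t)\le d(t)$ and $D(t-1)\ge d(t-1)$. By \eqref{front},
\begin{equation}\label{contact}
\ln(V(t)/a)\le\ln D(t-1)-\ln D(t),
\end{equation}
with equality only if $t+1\in E$. Integrating against $V'(t)\,dt$, we obtain
\[
G(\lambda_-)\le\int_{\mathbb R}\big(V'(t+1)-V'(t)\big)\ln D(t)\,dt=\big[D\ln D-D\big]_{-\infty}^{\infty}=0.
\]
Suppose that $G(\lambda_-)=0$. Then equality holds in \eqref{contact} almost everywhere on $E$. So for almost every $t\in E$ we have $t+n\in E$ for all $n\ge0$, and hence $\Lambda_0(t)=\lambda_-$. Since $E$ has positive measure and $\Lambda_0$ is analytic, this contradicts Lemma~\ref{noncon}. Thus $G(\lambda_-)<0$.

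With $V(t)=\sup_{(-\infty,t]}U=\max_{[t-1,t]}U\ge U(t)$, the inequality \eqref{contact} is reversed, and the same argument gives $G(\lambda_+)>0$.
\end{proof}

\subsection{Comparison of orbits}
We use a discrete form of the sliding method \cite{BN}.

\begin{lemma}\label{slide}
Let $v^\tau,w^\tau$ be orbits whose starting points depend continuously on $\tau$ in an interval. Assume that $v_0^\tau\le w_0^\tau$ and $v_\infty^\tau<w_\infty^\tau$ for all $\tau$. If $v^\tau\le w^\tau$ for one $\tau$, then this holds for all $\tau$.
\end{lemma}

\begin{proof}
Suppose that $v^\tau\le w^\tau$ with equality at some $y\ge1$. Omitting $\tau$,
\[
0=F_y(w)-F_y(v)=v_y(w_{y+1}-v_{y+1})+a(w_{y-1}-v_{y-1}).
\]
The two orbits then agree at $y-1$ and $y$, hence everywhere, which is excluded. So the inequality is strict at all $y\ge1$ and at infinity. Since orbits depend continuously on their starting points in the supremum norm, the closed set $\{\tau:v^\tau\le w^\tau\}$ is also open.
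\end{proof}

\begin{lemma}\label{comp}
\begin{itemize}
\item[(a)] $\Lambda(s)>\lambda_-$ for every $s>0$.
\item[(b)] Let $w$ be an orbit with $w_0\ge1$. If $1+\Lambda(s)<w_\infty$ for all $s\in(0,s_0]$, then $u(s_0)\le w$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\Lambda(s)\le\lambda_-$. Choose $t_0$ with $U(t_0+1)<1+s$, and note that $\inf_{[t_0,\infty)}U>1$. Since $u_\infty$ has nonzero gradient, some orbit $v$ starting near $(1,s)$ satisfies
\[
v_\infty<1+\lambda_-,\qquad v_0<\inf_{[t_0,\infty)}U,\qquad v_1>U(t_0+1).
\]
For large $t$ we have $v\le U(t+\cdot)$. By Lemma~\ref{slide} this persists down to $t=t_0$, which is absurd at $y=1$.

(b) By (a), $w_\infty>1+\lambda_-$. Take $s_k\downarrow0$ with $\Lambda(s_k)\to\lambda_-$. Since $u(s_k)\to1$ pointwise, we have $u(s_k)\le w$ for large $k$. Now apply Lemma~\ref{slide} on $(0,s_0]$.
\end{proof}

\subsection{Uniqueness}
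Let $u=u(s)$ have limit $b$. The linearization of $F$ at $u$ acts on sequences with $h_0=0$ by
\[
(Ah)_y=u_y(h_{y+1}-h_y)-a(h_y-h_{y-1})+m_yh_y,\qquad y\ge1.
\]
For two such sequences $g,h$, put $\omega_y=(g_yh_{y+1}-g_{y+1}h_y)/m_y$. Then $\omega_0=0$ and, since $u_ym_y=am_{y-1}$,
\begin{equation}\label{green}
\omega_y-\omega_{y-1}=\frac{g_y(Ah)_y-h_y(Ag)_y}{u_ym_y}.
\end{equation}
The sequence $h=\partial_su(s)$ satisfies $Ah=0$, $h_0=0$, $h_1=1$ and $h_y\to\Lambda'(s)$.

\begin{lemma}\label{uniq}
If $\Lambda(s)=\lambda>\bar\lambda$, then $\Lambda'(s)>0$.
\end{lemma}

\begin{proof}
The assumption means that $b>a^2$ or $b>3a$.

\emph{Step 1.} Let $t_y=b-u_y$. Since $m_{y+1}\ge(a/b)m_y$, we have $t_y\ge m_yb/(b-a)$. Hence $t_y^2-t_{y+1}^2=m_y(2t_y-m_y)\ge\frac{b+a}{b-a}m_y^2$. Summing the identity $2am_{z-1}=u_{z+1}^2-u_z^2-m_z^2$ over $z\ge y$ now gives
\[
2a(m_{y-1}+t_y)\ge b^2-u_y^2-\tfrac{b-a}{b+a}\,t_y^2,
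\]
that is,
\begin{equation}\label{mlow}
am_{y-1}\ge p(u_y),\qquad p(u):=\frac{(b-u)(bu-a^2)}{b+a}.
\end{equation}

\emph{Step 2.} Let $g_y=(u_y-1)(b-u_y)$. We show that $(Ag)_y<0$ for all $y\ge1$. From $g_{y+1}-g_y=m_y(b+1-u_y-u_{y+1})$ we find
\[
(Ag)_y=m_y\big[g_y-(a+u_y)m_{y-1}\big].
\]
By \eqref{mlow}, it suffices to show that $Q(u_y)>0$, where
\[
Q(u)=(a+u)(bu-a^2)-a(b+a)(u-1)=bu^2-2a^2u-a^3+a(b+a).
\]
Since $bQ(u)=(bu-a^2)^2+a(b+a)(b-a^2)$, this holds when $b>a^2$.

When $b>3a$, we have $Q>0$ on $[a,\infty)$, so it is enough to check that $u_1\ge a$. Otherwise $u_y<a\le u_{y+1}$ for some $y\ge1$. As $m_y=a(1-u_{y-1}/u_y)<a$, we get $u_{y+1}\in[a,2a]$. But $p$ is concave, and $b>3a$ implies $p(a)\ge a^2$ and $p(2a)\ge a^2$. So \eqref{mlow} gives $m_y\ge a$, a contradiction.

\emph{Step 3.} Apply \eqref{green} to $g$ and $h=\partial_su(s)$. If $h_1,\dots,h_y>0$, then $\omega_y\ge\omega_1>0$, and so $h_{y+1}>0$. By induction, $\omega_y\ge\omega_1>0$ for all $y\ge1$. Finally $g_y/m_y$ is bounded, so
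\[
\omega_y=\frac{g_y}{m_y}(h_{y+1}-h_y)+(u_y+u_{y+1}-1-b)h_y\longrightarrow\lambda\Lambda'(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (i) is Lemma~\ref{comp}(a).

For (ii), fix $s_0>0$ and choose $t$ with $\Lambda_0(t)=\lambda_+$ and $U(t+1)<1+s_0$. The orbit $w=U(t+\cdot)$ does not dominate $u(s_0)$. By Lemma~\ref{comp}(b), $\Lambda(s)\ge\lambda_+$ for some $s\le s_0$. Since $\liminf_{s\downarrow0}\Lambda(s)=\lambda_-$, every value in $(\lambda_-,\lambda_+]$ is attained at arbitrarily small $s$.

If $\lambda>\lambda_+$, the analytic function $\Lambda-\lambda$ is negative near $0$ and positive for $s\ge\lambda$. So it has at least one zero, and finitely many. If $\lambda>\bar\lambda$, its derivative is positive at every zero by Lemma~\ref{uniq}, so it has at most one zero. Together with (ii), this shows that $\lambda_+\le\bar\lambda$, and (iii) follows. The remaining inequalities are in Lemma~\ref{area}.
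\end{proof}

\section{The spectral gap for large $N$:\\ proof of Theorem~\ref{thm3}}\label{s5}

In this section $\lambda>\lambda_c$, so $q_N\le\bar q<1$ for all large $N$. Constants do not depend on $N$ unless this is indicated.

\subsection{Exponentially small gap}

\begin{lemma}\label{slow}
If $\Lambda(s_1)>\lambda>\Lambda(s_2)$ for some $s_1<s_2$, then $\gamma_N\le e^{-cN}$ for large $N$.
\end{lemma}

\begin{proof}
Let $\partial S$ be the set of points of $S\subset\N^N$ with a neighbour outside $S$. We construct two disjoint nonempty sets with $\pi(\partial S)\le e^{-cN}\pi(S)$. One of them has mass at most $1/2$, and its indicator gives $\gamma_N\le2N(a+b)e^{-cN}$.

Let $\bar\pi$ be the law of the profile under $\pi$, which is proportional to $W/\prod_y\eta_y!$. If $u^+$ is obtained from $u$ by raising $u_y$ by $\lambda/N$, then
\begin{equation}\label{ratio}
\frac{\bar\pi(u^+)}{\bar\pi(u)}=\frac{u_ym_y}{a(m_{y-1}+\lambda/N)}.
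\end{equation}

\emph{The first set.} Run \eqref{shoot} from $s_1$, with $a$ replaced by a slightly smaller number. Since $s_1<\lambda<\Lambda(s_1)$, we obtain $1=v_0<v_1=1+s_1<\dots<v_k<b\le v_{k+1}$ with $F_y(v)<0$ for $1\le y\le k$. Let
\[
S_1=\{x:u_y(x)\le v_y\text{ for }1\le y\le k\}.
\]
Let $1\le y\le k$, and let $u$ be a profile from $S_1$ with $u_y\ge v_y-\epsilon$. For small $\epsilon>0$, the ratio \eqref{ratio} is at most
\[
\frac{v_y(v_{y+1}-v_y+\epsilon)}{a(v_y-v_{y-1}-\epsilon)}\le\rho<1.
\]
On $\partial S_1$ we have $u_y>v_y-\lambda/N$ for some such $y$. Lower this coordinate by $j=\lfloor\epsilon N/(2\lambda)\rfloor$ steps. For fixed $y$, this is an injection into the profiles from $S_1$, and it multiplies $\bar\pi$ by at least $\rho^{-j}$. Hence $\pi(\partial S_1)\le k\rho^j\pi(S_1)$.

\emph{The second set.} Let $2\epsilon_0=\lambda-\Lambda(s_2)$, and choose $k'$ with $\bar q^{\,k'\epsilon_0/(4\lambda)}<1-\sqrt{\bar q}$. Run \eqref{shoot} from $s_2$, with $a$ replaced by a slightly larger number. We obtain $1=w_0<w_1=1+s_2<\dots<w_{k'}\le b-\epsilon_0$ with $F_y(w)>0$ for $1\le y<k'$. Let
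\[
S_2=\{x:u_y(x)\ge w_y\text{ for }1\le y\le k'\}.
\]
This set contains $0$ and is disjoint from $S_1$, because $v_1<w_1$.

On $\partial S_2$ we have $u_y<w_y+\lambda/N$ for some $1\le y\le k'$. If $y<k'$ we argue as before, now raising $u_y$. Indeed, for profiles from $S_2$ with $u_y\le w_y+\epsilon$, the ratio \eqref{ratio} is at least
\[
\frac{w_y(w_{y+1}-w_y-\epsilon)}{a(w_y-w_{y-1}+2\epsilon)}>1
\]
when $\epsilon$ is small and $N$ is large. If $y=k'$, then $|x|\ge k'n_{k'}(x)\ge k'\epsilon_0N/(2\lambda)$. By Lemma~\ref{rev}, the total weight $W$ of these configurations is at most
\[
\bar q^{\,k'\epsilon_0N/(4\lambda)}(1-\sqrt{\bar q})^{-N}\le e^{-cN},
\]
whereas $W(S_2)\ge W(0)=1$.
\end{proof}

\subsection{Uniform gap}
In this subsection we assume that $\Lambda(s)=\lambda$ has a single root $s^*$, and that $\Lambda'(s^*)\ne0$. By Theorem~\ref{thm2}, $\lambda>\lambda_+$, and hence $\Lambda<\lambda$ on $(0,s^*)$. Write $u^*=u(s^*)$, and let $\|\cdot\|$ be the supremum norm.

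We show that a monotone coupling contracts near $u^*$, and that the process spends little time elsewhere. The two facts are then combined by a Feynman--Kac estimate, in the spirit of variable curvature bounds \cite{CFG}.

\begin{lemma}\label{contr}
There are constants $\kappa,C>0$ and weights $(c_y)_{y\ge1}$ with $\inf_yc_y>0$ and the following property. If $u\ge u'$ are profiles that differ at finitely many sites, then
\[
\sum_yc_y\big(F_y(u)-F_y(u')\big)\le\big(-\kappa+C\|u-u^*\|+C\|u'-u^*\|\big)\sum_yc_y(u_y-u'_y).
\]
\end{lemma}

\begin{proof}
Let $A$ and $m_y$ refer to $u^*$, and let $h=\partial_su(s^*)$. By Lemma~\ref{comp}(b), $u(s)\le u^*$ for $s<s^*$, so $h\ge0$. Since $Ah=0$, a zero of $h$ at $y\ge2$ would force a zero at $y-1$. As $h_1=1$, we conclude that $h_y>0$ for $y\ge1$, and $h_y\to\Lambda'(s^*)>0$.

Following the square root construction of supersolutions \cite{DFP}, set $g_0=0$ and
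\[
\sigma_y=\sum_{z\ge y}\frac{m_z}{h_zh_{z+1}},\qquad g_y=h_y\sqrt{\sigma_y},\qquad c_y=\frac{g_y}{u^*_ym_y}\qquad(y\ge1).
\]
Since $Ah=0$,
\[
(Ag)_y=u^*_yh_{y+1}(\sqrt{\sigma_{y+1}}-\sqrt{\sigma_y})+ah_{y-1}(\sqrt{\sigma_{y-1}}-\sqrt{\sigma_y}),
\]
where the second term is absent for $y=1$. Thus $(Ag)_1<0$. For $y\ge2$, strict concavity of the square root gives
\[
(Ag)_y<\frac{-u^*_ym_y+am_{y-1}}{2h_y\sqrt{\sigma_y}}=0.
\]
Both $m_{y+1}/m_y$ and $\sigma_{y+1}/\sigma_y$ tend to $a/b$. Hence $(Ag)_y/g_y\to-(\sqrt b-\sqrt a)^2$, and so $Ag\le-\kappa g$ for some $\kappa>0$. Also $c_{y+1}/c_y\to\sqrt{b/a}>1$, so $\inf_yc_y>0$ and the ratios $c_{y\pm1}/c_y$ are bounded.

Let $k=u-u'\ge0$. Summing \eqref{green} for the pair $g,k$ gives
\[
\sum_yc_y(Ak)_y=\sum_y\frac{k_y(Ag)_y}{u^*_ym_y}\le-\kappa\sum_yc_yk_y.
\]
As $F$ is quadratic, $F(u)-F(u')$ is the linearization of $F$ at $\bar u=(u+u')/2$ applied to $k$. This linearization differs from $A$ by a tridiagonal matrix with entries at most $3\|\bar u-u^*\|$ in absolute value, and the lemma follows.
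\end{proof}

Next we show that the drift is not small away from $u^*$. For a profile $u$, let $I(u)=\sum_{y\ge1}(u_y-a)F_y(u)$. This functional detects mass spread thinly over many sites. It is bounded, because $\sum_y|F_y(u)|\le(a+b)\lambda$.

\begin{lemma}\label{ps}
For every $\epsilon>0$ there is $K>0$ such that $I(u)+K\sum_yF_y(u)^2\ge1/K$ for all profiles with $\|u-u^*\|\ge\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are profiles $u^k$ with $\|u^k-u^*\|\ge\epsilon$, $e_k:=\sup_y|F_y(u^k)|\to0$ and $\limsup_kI(u^k)\le0$. Extend them by $1$ to negative sites, and let $y_k$ be the first site with $u^k_y>a$. Passing to a subsequence, we may assume that $y_k$ is constant or tends to infinity, and that $u^k_{y_k+j}\to v_j$ for each $j\in\mathbb Z$.

The increments of $u^k$ satisfy $m_y\le m_{y-1}+e_k$ for $y\ge y_k$, and $m_{y-1}\le m_y+e_k$ for $1\le y<y_k$. Their sum is $\lambda$. Hence, for every integer $J\ge1$,
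\begin{equation}\label{thin}
m_y\le\lambda/J+Je_k\qquad\text{whenever }|y-y_k|\ge J.
\end{equation}
Summation by parts gives, for any profile and $1\le i\le j$,
\[
\sum_{y=i}^j(u_y-a)F_y(u)=\sum_{y=i}^jm_y\big[(u_y-a)^2-am_y\big]-a(u_i-a)m_{i-1}+a(u_{j+1}-a)m_j.
\]
We use this identity on each side of the window $|y-y_k|\le J$, where by \eqref{thin} it gives a Riemann sum. Inside the window we use $|F_y|\le e_k$. This yields
\[
I(u^k)=\int_1^{u^k_{y_k-J}}(u-a)^2\,du+\int_{u^k_{y_k+J+1}}^b(u-a)^2\,du+O(1/J+Je_k).
\]
Letting $k\to\infty$ and then $J\to\infty$, we find that $v_{-\infty}=1$ and $v_{+\infty}=b$.

If $y_k\to\infty$, then $v$ is a nonconstant monotone solution of $F_j(v)=0$ on $\mathbb Z$, hence a front. This forces $\lambda\le\lambda_+$, which is false. If $y_k$ is constant, then $u^k$ converges pointwise to a stationary profile, which must be $u^*$. Pointwise convergence of profiles to a profile is uniform, so we again have a contradiction.
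\end{proof}

\begin{lemma}\label{fk}
Let $\epsilon,M>0$ and $\mathcal B=\{x:\|u(x)-u^*\|\ge\epsilon\}$. There is $C'$ such that, for large $N$ and all $x$ and $t$,
\[
\mathbb E_x\exp\Big(M\int_0^t\1_{\mathcal B}(X^N(s))\,ds\Big)\le\pi(x)^{-1/2}e^{C't/N}.
\]
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{ps} for $\epsilon/2$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $[0,\epsilon/2]$ and to $1$ on $[\epsilon,\infty)$. The functions
\[
\psi_y(u)=KM\,\chi(\|u-u^*\|)\big(u_y-a+KF_y(u)\big)
\]
are bounded and Lipschitz for $\|\cdot\|$, uniformly in $y$. They satisfy $\sum_y\psi_y(u(x))F_y(u(x))\ge M\1_{\mathcal B}(x)$.

On the edge $\{x,x-e_i\}$ with $x_i=y$, we use
\[
(f(x)-f(x-e_i))^2\ge(1-e^{-\tau})f(x)^2+(1-e^{\tau})f(x-e_i)^2,\qquad\tau=\tfrac\lambda N\psi_y(u(x)).
\]
A jump changes the profile by $\lambda/N$ in norm, and the total jump rate is at most $(a+b)N$. Collecting the terms in $f(x)^2$ and using detailed balance, we get
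\[
\cE(f)\ge\sum_x\pi(x)f(x)^2\Big[\frac\lambda N\sum_{y\ge1}\psi_y(u(x))\big(\eta_yu_y-a\eta_{y-1}\big)-\frac{C'}N\Big].
\]
By \eqref{drift}, the bracket is at least $M\1_{\mathcal B}(x)-C'/N$. So the bounded self-adjoint operator $\cL+M\1_{\mathcal B}$ on $L^2(\pi)$ is at most $C'/N$. By the Feynman--Kac formula, the expectation in the statement equals $(e^{t(\cL+M\1_{\mathcal B})}1)(x)$, and the bound follows.
\end{proof}

\begin{lemma}\label{fast}
We have $\liminf_N\gamma_N>0$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be copies of $X^N$ started from $0$ and $x$. Couple them so that particles with the same label jump right together, and jump left together at the largest possible rate. If $Y\le Y'$ and $Y_i=Y'_i$, then $Y_i$ has at least as many particles below it as $Y'_i$. Hence the order $Y\le Y'$ is preserved. Put
\[
\Delta_t=\sum_yc_y\big(u_y(Y(t))-u_y(Y'(t))\big)\ge0,
\]
and note that $\Delta_t\ge(\lambda/N)\inf_yc_y$ whenever $Y(t)\ne Y'(t)$.

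Define $\mathcal B$ with $\epsilon=\kappa/(4C)$, where $\kappa,C$ come from Lemma~\ref{contr}. Let $\tau_t$ and $\tau'_t$ be the times spent in $\mathcal B$ by $Y$ and $Y'$ up to time $t$. By \eqref{drift} and Lemma~\ref{contr}, with $C_1=C\lambda$, the process
\[
\Delta_t\exp\big(\kappa t/2-C_1\tau_t-C_1\tau'_t\big)
\]
is a nonnegative local supermartingale, hence a supermartingale. H\"older's inequality gives
\[
\mathbb E\Delta_t^{1/2}\le\Delta_0^{1/2}e^{-\kappa t/4}\big(\mathbb Ee^{2C_1\tau_t}\big)^{1/4}\big(\mathbb Ee^{2C_1\tau'_t}\big)^{1/4}.
\]
By Lemma~\ref{fk} with $M=2C_1$, we obtain $\mathbb P(Y(t)\ne Y'(t))\le C_N(x)e^{-\kappa t/8}$ for all $N\ge N_0$, where $C_N(x)<\infty$ and $N_0$ does not depend on $x$.

Now let $f_x=\1_x/\pi(x)-\1_0/\pi(0)$. Then
\[
\pi(f_xe^{t\cL}f_x)=\mathbb E\big[f_x(Y'(t))-f_x(Y(t))\big]=O(e^{-\kappa t/8})\qquad\text{as }t\to\infty.
\]
So the spectral measure of $f_x$ for $-\cL$ is supported in $[\kappa/8,\infty)$. The functions $f_x$ span a dense subspace of the orthogonal complement of the constants. Therefore $\gamma_N\ge\kappa/8$ for $N\ge N_0$.
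\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part (i) is Lemma~\ref{fast}. Its assumptions hold for every $\lambda>\bar\lambda$, by Theorem~\ref{thm2} and Lemma~\ref{uniq}.

In (ii), the lower bound is given by Theorem~\ref{thm1}. If $\lambda$ is regular and $\Lambda-\lambda$ has several zeros, then $\Lambda'<0$ at one of any two consecutive zeros, so Lemma~\ref{slow} applies. That lemma also applies to every $\lambda\in(\lambda_c,\lambda_+)$, because then $\liminf_{s\downarrow0}\Lambda(s)<\lambda<\limsup_{s\downarrow0}\Lambda(s)$.
\end{proof}

\end{document}
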